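\documentclass[a4paper]{amsart}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\scc}{\operatorname{scc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\title[Snarks of oddness 2 with no short cycle covers]{Snarks of
oddness 2 and a conjecture of\\ H\"agglund and Markstr\"om}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every cycle cover of a cubic graph with $m$ edges has length at
least $4/3\cdot m$. In 2013, H\"agglund and Markstr\"om
conjectured that for cyclically $4$-edge-connected snarks of
oddness $2$ the length of a shortest cycle cover exceeds this
value by at most an absolute constant. They also asked whether,
in general, the excess is bounded by a function of the oddness.
We disprove the conjecture and answer the question in the
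negative. In fact, the excess can be linear in $m$: for every
positive integer $k$ we construct a cyclically
$4$-edge-connected snark of girth $5$ and oddness $2$ which has
$m=177k+24$ edges and no cycle cover shorter than
$4/3\cdot m+k$. We further show that in these snarks any four
perfect matchings miss a linear number of edges and every member
of a cycle double cover misses a linear number of vertices.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Most problems about cycles and perfect matchings in
cubic graphs are easy when the graph is $3$-edge-colourable. The
difficulty lies with \emph{snarks}, the $2$-connected cubic
graphs that have no such colouring, and especially with
\emph{nontrivial} snarks, those which are cyclically
$4$-edge-connected and have girth at least $5$. It is natural to
hope that a snark which is close to being colourable behaves
almost like a colourable graph. In this paper we show that, for
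the length of cycle covers and for the most common measure of
uncolourability, this hope fails.

\textbf{Short cycle covers.} Let $\scc(G)$ denote the smallest
total length of a collection of cycles covering all edges of a
bridgeless graph $G$. Alon and Tarsi \cite{AT} conjectured that
$\scc(G)\le 7/5\cdot m$, where $m$ is the number of edges. If
$G$ is cubic, then $\scc(G)\ge 4/3\cdot m$, and we call the
difference $\scc(G)-4/3\cdot m$ the \emph{excess} of $G$. The
excess is $0$ whenever the edges of $G$ can be covered with four
perfect matchings \cite{HM,St}. Among the nontrivial snarks of
order at most $36$ only two have positive excess, and in both
cases it equals $1$ \cite{BGHM}. Esperet and Mazzuoccolo
\cite{EM} found a nontrivial snark of excess at least $2$, and
M\'a\v cajov\'a and \v Skoviera \cite{MS-scc} constructed an
infinite family with excess at least $m/69$. The constructions
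of nontrivial snarks with large excess known to us rely on many
disjoint uncolourable subgraphs, so the resulting graphs are far
from being colourable.

\textbf{The conjecture of H\"agglund and Markstr\"om.} The
\emph{oddness} $\omega(G)$ of a bridgeless cubic graph $G$ is
the least number of odd circuits in a $2$-factor of $G$. It is
even, and it vanishes exactly when $G$ is $3$-edge-colourable.
Snarks of oddness $2$ are known to have $5$-cycle double covers
\cite{HK} and to satisfy the Fan-Raspaud conjecture
\cite{MS-sparse}. In \cite[Section~6]{HM}, where snarks are
required to be cyclically $4$-edge-connected, H\"agglund and
Markstr\"om proposed the following.

\begin{conjecture}\label{conj:HM}
There is a constant $c$ such that $\scc(G)\le 4/3\cdot m+c$ for
every cyclically $4$-edge-connected snark $G$ of oddness $2$
with $m$ edges.
\end{conjecture}

\begin{problem}\label{prob:HM}
Is there a function $h$ such that
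$\scc(G)\le 4/3\cdot m+h(\omega(G))$ for every cyclically
$4$-edge-connected snark $G$ with $m$ edges?
\end{problem}

Several results support the conjecture. H\"agglund and
Markstr\"om \cite[Section~4]{HM} proved that the excess is at
most $2$ if $G$ has a $2$-factor with only two components. Liu
et al. \cite{LHLZ} obtained the same bound when the two odd
circuits of a $2$-factor are joined by an edge and by a suitable
alternating path. Karab\'a\v s, M\'a\v cajov\'a, Nedela, and
\v Skoviera \cite[Theorems~7.2 and~7.3]{KMNS} showed that the
excess is at most $1$ in two further classes of snarks of
oddness $2$: those of colouring defect $3$, and those where the
removal of two adjacent vertices of some pentagon leaves a
colourable graph. On the other hand, the same authors showed in
\cite{KMNS-girth} that oddness $2$ does not bound the colouring
defect. This has no direct bearing on the conjecture, as a lower
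bound on the defect gives no lower bound on the excess.

\textbf{Main results.} We disprove Conjecture~\ref{conj:HM} and
thereby answer Problem~\ref{prob:HM} in the negative. In
Theorem~\ref{thm:main} we prove that for every $k\ge 1$ there is
a nontrivial snark $G_k$ of oddness $2$ with $m=177k+24$ edges
such that
$$\scc(G_k)\ge \frac43\, m+k\ge
\Bigl(\frac43+\frac1{201}\Bigr)m.$$
Thus for oddness $2$ even a bound of the form $4/3\cdot m+o(m)$
is false. In Theorem~\ref{thm:appl} we show that any four
perfect matchings of $G_k$ leave at least $k/2$ edges uncovered
and that every member of a cycle double cover of $G_k$ avoids at
least $k$ vertices.

Our starting point is the counting argument for quasi-bipartite
graphs in \cite[Theorem~6.8]{KMNS}; a related count appears in
\cite{MS-flow}. In an optimal cover the doubly covered edges
form a perfect matching. A bipartite piece of the graph
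therefore limits the number of doubly covered edges on its
boundary, while a piece of the Petersen graph may demand more of
them. In \cite{KMNS} the two requirements meet on a
$3$-edge-cut, where they conflict at once. We have to work with
cuts of size $4$ and $5$, where a single count gives no
contradiction. We therefore use a sequence of small trees, each
of which narrows down the position of the doubly covered edges
until no possibility is left.

What keeps the oddness small is that the resulting building
block is $3$-edge-colourable. The colours on either end of the
block have a nonzero sum, so the colouring can run through a
chain of arbitrarily many blocks and break down only at the two
ends of the chain. A cycle, however, must meet every edge cut in
an even number of edges, and this forces every cycle cover to
lose something in each block.

\textbf{Structure of the paper.} Section~\ref{sec:prelim} fixes
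the terminology. In Section~\ref{sec:label} we express cycle
covers as edge labellings. The building block is constructed and
analysed in Section~\ref{sec:block}, and the main theorem is
proved in Section~\ref{sec:main}. Section~\ref{sec:appl} deals
with perfect matchings and cycle double covers. We finish with a
few remarks and open problems.

\section{Preliminaries}\label{sec:prelim}

\noindent Graphs are finite and may have parallel edges. A
\emph{circuit} is a connected $2$-regular graph, and a
\emph{cycle} is a subgraph in which all degrees are even. A
\emph{cycle cover} is a list of cycles whose union contains all
edges; its \emph{length} is the sum of their numbers of edges.
The Petersen graph is denoted by $Pg$.

For a set $S$ of vertices, $\delta(S)$ is the set of edges with
exactly one end in $S$. A cubic graph is \emph{cyclically
$4$-edge-connected} if $|\delta(S)|\ge4$ whenever both $S$ and
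its complement induce a subgraph with a circuit. If the vertices
of a nonempty set $S$ have degree $3$ and induce a forest, then
\begin{equation}\label{eq:forest}
|\delta(S)|\ge 3|S|-2(|S|-1)=|S|+2.
\end{equation}

We assemble cubic graphs from \emph{multipoles}. In a multipole
every vertex has degree $3$, but an edge may have one free end
(a \emph{dangling edge}) or two free ends (an \emph{isolated
edge}). An \emph{$(i,j)$-pole}, or a \emph{dipole}, is a
multipole whose free ends are divided into an ordered
\emph{input connector} of size $i$ and an ordered \emph{output
connector} of size $j$. Each isolated edge will have one end in
either connector. We speak of \emph{input edges} and
\emph{output edges} accordingly.

If $X$ is an $(i,j)$-pole and $Y$ is a $(j,l)$-pole, their
\emph{composition} $X\circ Y$ is the $(i,l)$-pole obtained by
joining the output edges of $X$ to the input edges of $Y$ in the
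given order. The \emph{reverse} $X^-$ of $X$ arises by
exchanging the roles of the two connectors.

\section{Tight labellings}\label{sec:label}

\noindent In this section we describe what a cycle cover looks
like in a part of the graph where it has no excess. The facts
collected here are known in various forms; see \cite{HM},
\cite[Section~7]{KMNS}, and, for covers with four cycles, the
tetrahedral flows of \cite{MS-four}.

The symmetric difference of sets will be written as addition. A
\emph{labelling} of a cubic graph or a multipole assigns to each
edge $e$ a finite set $\lambda(e)$ so that the three labels at
every vertex sum to $\emptyset$. A cycle cover $C_1,\dots,C_t$
determines the labelling $\lambda(e)=\{i: e\in C_i\}$, all of
whose labels are nonempty.

By adding up the equations at all vertices of a dipole we see
that the labels of the input edges and those of the output edges
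have the same sum. We call it the \emph{total flow} through the
dipole. A labelling of a dipole is \emph{balanced} if the total
flow is $\emptyset$. In a composition, all factors have the same
total flow. In a graph, the labels on any edge cut $\delta(S)$
sum to $\emptyset$.

An edge $e$ is \emph{light} if $|\lambda(e)|=1$ and \emph{heavy}
if $|\lambda(e)|=2$. A labelling is \emph{tight} if every edge
is light or heavy and every vertex is incident with exactly one
heavy edge. In other words, the labels at each vertex have the
form $\{i\}$, $\{j\}$, $\{i,j\}$ with $i\ne j$. Note that we do
not restrict the number of elements used in the labels.

\begin{lemma}\label{lem:length}
Let $G$ be a cubic graph with $m$ edges and let $\lambda$ be the
labelling determined by a cycle cover of $G$. If there are $k$
vertices at which the labels do not have the form $\{i\}$,
$\{j\}$, $\{i,j\}$, then the cover has length at least
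$4/3\cdot m+k$.
\end{lemma}

\begin{proof}
Let $w(v)$ be the sum of the sizes of the three labels at $v$.
Since these labels are nonempty and sum to $\emptyset$, the
number $w(v)$ is even and at least $4$, with equality exactly
when they have the stated form. The length of the cover is
$\frac12\sum_v w(v)\ge 2|V(G)|+k=4/3\cdot m+k$.
\end{proof}

The next lemma restates the well-known fact that $\scc(Pg)>20$.

\begin{lemma}\label{lem:petersen}
The Petersen graph has no tight labelling.
\end{lemma}

\begin{proof}
Suppose that it has one. The heavy edges form a perfect
matching, so the light edges form two disjoint pentagons and
each of the five heavy edges joins one pentagon to the other.
For every $i$, the edges whose label contains $i$ form disjoint
circuits on which light and heavy edges alternate. Such a
circuit has an even number of heavy edges, and this number is
not $2$ because $Pg$ has girth $5$. Hence it is $4$. It follows
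that the sum of $|\lambda(e)|$ over all heavy edges is divisible
by $4$. However, this sum equals $10$.
\end{proof}

We shall use the counting argument of \cite{KMNS} in the
following form.

\begin{lemma}\label{lem:count}
Let $X$ be a multipole without isolated edges whose vertex set
is partitioned into independent sets $U$ and $U'$ so that all
dangling edges are incident with $U$. Then every tight labelling
of $X$ has exactly $|U|-|U'|$ heavy dangling edges.
\end{lemma}

\begin{proof}
The heavy edges at the vertices of $U'$ end in $|U'|$ distinct
vertices of $U$. At each of the remaining vertices of $U$ the
heavy edge is dangling.
\end{proof}

\section{A dipole with no balanced tight labelling}
\label{sec:block}

\noindent The purpose of this section is to construct the
building block of our snarks and to prove its crucial property,
Theorem~\ref{thm:block}.

Let $A$ be the $(2,2)$-pole consisting of a circuit
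$v_0v_1\dots v_7$, the chords $v_0v_4$ and $v_2v_6$, input edges
at $v_1$ and $v_5$, and output edges at $v_3$ and $v_7$. If we
attach the input edges to a new vertex $u$, the output edges to
a new vertex $u'$, and add the edge $uu'$, we get the Petersen
graph. This dipole is a common ingredient of snarks that cannot
be covered with four perfect matchings
\cite{AKLM,EM,Hag,MS-four}. For labels taken from a
four-element set, the following lemma expresses the fact that
$A$ is a decollineator in the sense of M\'a\v cajov\'a and
\v Skoviera \cite{MS-four}.

\begin{lemma}\label{lem:A}
The following hold for every tight labelling of $A$ with total
flow~$\phi$.
\begin{itemize}
\item[{\rm (i)}] $|\phi|\ne1$.
\item[{\rm (ii)}] If $\phi\ne\emptyset$ and both input edges are
    light, then both output edges are heavy.
\end{itemize}
\end{lemma}

\begin{proof}
Restore the vertices $u$ and $u'$ and give the edge $uu'$ the
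label $\phi$. This yields a labelling of $Pg$. If $|\phi|=1$,
then each connector consists of one light and one heavy edge, so
this labelling is tight, contrary to Lemma~\ref{lem:petersen}.
Under the assumptions of (ii) we have $|\phi|=2$, so the output
edges are both light or both heavy. In the former case we again
obtain a tight labelling of $Pg$.
\end{proof}

We now define four more dipoles. A connector of size $4$ will be
written as $(g_1,g_2,g_3,g_4)$ and a connector of size $5$ as
$(a_1,a_2;b_1,b_2;r)$. In the latter, $\{a_1,a_2\}$ and
$\{b_1,b_2\}$ are the \emph{pairs} and $r$ is the \emph{residual
edge}. In a $(5,5)$-pole the output edges are distinguished by
primes.

\begin{itemize}
\item The \emph{layer} $L$ is a $(5,5)$-pole formed by two
    disjoint copies $A_a$ and $A_b$ of $A$ and an isolated edge
    $r=r'$. The connectors of $A_a$ are $(a_1,a_2)$ and
    $(a_1',a_2')$, and those of $A_b$ are $(b_1,b_2)$ and
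    $(b_1',b_2')$.
\item The $(5,4)$-pole $W$ is a tree with edges $sp$, $sq$,
    $pp_1$, $pp_2$, $qq_1$, and $qq_2$. Its input edges
    $a_1,a_2,b_1,b_2,r$ are incident with $p_1,p_2,q_1,q_2,s$,
    and its output edges $g_1,g_2,g_3,g_4$ are incident with
    $p_1,p_2,q_1,q_2$, respectively.
\item The $(4,5)$-pole $V$ has a single vertex $w$, which is
    incident with the input edge $g_2$ and the output edges
    $a_1$ and $b_1$. It has three isolated edges, namely
    $g_1=a_2$, $g_3=b_2$, and $g_4=r$.
\item The $(5,5)$-pole $J$ consists of a $3$-star with centre
    $z$ and leaves $z_1,z_2,z_3$, and of two isolated edges
    $r=a_1'$ and $a_2=r'$. The input edges $a_1,b_1,b_2$ and the
    output edges $b_1',a_2',b_2'$ are incident with
    $z_1,z_2,z_3$, respectively.
\end{itemize}

The last three dipoles are shown in Figure~\ref{fig:dipoles}.
The paths $p_1pp_2$ and $q_1qq_2$ are attached in the same way
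as the paths that link copies of $A$ in windmill and treelike
snarks \cite{AKLM,EM}, and the star in $J$ is the familiar block
of the flower snarks~\cite{Is}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.65cm,font=\small]
\begin{scope}
\foreach \y/\i/\o in {4/a_1/g_1,3/a_2/g_2,1/b_1/g_3,0/b_2/g_4}
  {\draw (0,\y) node[left]{$\i$} -- (2.8,\y) node[right]{$\o$};
   \fill (0.9,\y) circle (2pt);}
\draw (0,2) node[left]{$r$} -- (1.9,2);
\draw (0.9,4)--(1.9,3.5)--(0.9,3) (0.9,1)--(1.9,0.5)--(0.9,0)
      (1.9,3.5)--(1.9,0.5);
\fill (1.9,3.5) circle (2pt) node[right]{$p$};
\fill (1.9,2) circle (2pt) node[right]{$s$};
\fill (1.9,0.5) circle (2pt) node[right]{$q$};
\node[above] at (0.9,4) {$p_1$};
\node[below] at (0.9,3) {$p_2$};
\node[above] at (0.9,1) {$q_1$};
\node[below] at (0.9,0) {$q_2$};
\node at (1.4,-1.3) {$W$};
\end{scope}
\begin{scope}[xshift=4.2cm]
\foreach \y/\i/\o in {4/g_1/a_2,1/g_3/b_2,0/g_4/r}
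  {\draw (0,\y) node[left]{$\i$} -- (2.2,\y) node[right]{$\o$};}
\draw (0,2.5) node[left]{$g_2$} -- (1,2.5);
\draw (1,2.5) -- (2.2,3) node[right]{$a_1$};
\draw (1,2.5) -- (2.2,2) node[right]{$b_1$};
\fill (1,2.5) circle (2pt) node[above]{$w$};
\node at (1.1,-1.3) {$V$};
\end{scope}
\begin{scope}[xshift=7.9cm]
\foreach \y/\i/\o in {4/r/a_1',3/a_1/b_1',2/b_1/a_2',1/b_2/b_2',0/a_2/r'}
  {\draw (0,\y) node[left]{$\i$} -- (2.8,\y) node[right]{$\o$};}
\foreach \y in {1,2,3}
  {\fill (0.9,\y) circle (2pt); \draw (0.9,\y)--(2,1.5);}
\fill (2,1.5) circle (2pt) node[right]{$z$};
\node[above] at (0.9,3) {$z_1$};
\node[above] at (0.7,2) {$z_2$};
\node[below] at (0.9,1) {$z_3$};
\node at (1.4,-1.3) {$J$};
\end{scope}
\end{tikzpicture}
\caption{The dipoles $W$, $V$, and $J$, with input edges on the
left.}
\label{fig:dipoles}
\end{figure}

If the labels of five light or heavy edges sum to $\emptyset$,
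then the sum of their sizes is even. Hence, in a balanced tight
labelling,
\begin{equation}\label{eq:odd}
\text{every connector of size $5$ has an odd number of heavy
edges.}
\end{equation}

\begin{lemma}\label{lem:layer}
If a balanced tight labelling of $L$ has exactly one heavy input
edge, then one of the output pairs consists of two heavy edges.
\end{lemma}

\begin{proof}
Let $\phi_a$ and $\phi_b$ be the total flows through $A_a$ and
$A_b$. Since the labelling is balanced, we have
$\phi_a+\phi_b=\lambda(r)$. By Lemma~\ref{lem:A}(ii), it is
enough to find a copy of $A$ with two light input edges and a
nonempty total flow.

If the heavy input edge is $r$, then both input pairs are light,
and at least one of $\phi_a$ and $\phi_b$ is nonempty because
$\lambda(r)$ is. Otherwise we may assume that the heavy input
edge is $a_1$ or $a_2$, so that $b_1$, $b_2$, and $r$ are light.
Lemma~\ref{lem:A}(i) shows that $\phi_a\ne\lambda(r)$, whence
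$\phi_b\ne\emptyset$.
\end{proof}

We define the \emph{arm} $R$ and the \emph{block} $B$ by
$$R=W\circ V\circ L\circ J\circ L\circ W
\qquad\text{and}\qquad B=R^-\circ L\circ R.$$
The arm is a $(5,4)$-pole with $7+1+16+4+16+7=51$ vertices. The
block is a $(4,4)$-pole with $118$ vertices and no isolated
edges.

\begin{lemma}\label{lem:arm}
No balanced tight labelling of $R$ has three or more heavy input
edges.
\end{lemma}

\begin{proof}
Suppose that such a labelling exists. We follow the heavy edges
through the six factors of $R$, each of which receives a
balanced tight labelling.

\smallskip\noindent
\emph{Step 1: the first copy of $W$.} By Lemma~\ref{lem:count}
with $U'=\{p,q\}$, exactly three dangling edges of $W$ are
heavy. So all four output edges are light.

\smallskip\noindent
\emph{Step 2: the dipole $V$.} As $g_2$ is light, the heavy edge
at $w$ is $a_1$ or $b_1$. The three isolated edges are light.
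Thus exactly one output edge is heavy, and it is not the
residual edge.

\smallskip\noindent
\emph{Step 3: the first layer.} The residual edge is light, and
by Lemma~\ref{lem:layer} at least two output edges are heavy. In
view of \eqref{eq:odd}, exactly three of the four edges in the
output pairs are heavy.

\smallskip\noindent
\emph{Step 4: the dipole $J$.} We know that $r$ is light and
that three of $a_1,a_2,b_1,b_2$ are heavy. In particular, at
least two of $a_1,b_1,b_2$ are heavy. By Lemma~\ref{lem:count}
with $U'=\{z\}$, exactly two of the six dangling edges of the
star are heavy. It follows that $a_2$ is heavy and that
$b_1',a_2',b_2'$ are light. Since $a_1'=r$ and $r'=a_2$, the
only heavy output edge of $J$ is the residual edge.

\smallskip\noindent
\emph{Step 5: the second layer.} The residual edge is heavy, and
by Lemma~\ref{lem:layer} so are both edges of one output pair.

\smallskip\noindent
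\emph{Step 6: the second copy of $W$.} By symmetry we may assume
that $a_1$, $a_2$, and $r$ are heavy. These edges are incident
with $p_1$, $p_2$, and $s$, which are the three neighbours of
$p$. Therefore no edge at $p$ is heavy, a contradiction.
\end{proof}

We are ready for the main result of this section.

\begin{theorem}\label{thm:block}
The block $B$ has no balanced tight labelling.
\end{theorem}

\begin{proof}
Suppose that $B=R^-\circ L\circ R$ has such a labelling. Each
connector of the middle layer is the connector of size $5$ of a
copy of the arm. By Lemma~\ref{lem:arm} and \eqref{eq:odd}, each
of them has exactly one heavy edge. This contradicts
Lemma~\ref{lem:layer}.
\end{proof}

\section{Snarks of oddness 2 with large excess}\label{sec:main}

\noindent In this section we turn a chain of blocks into a
nontrivial snark of oddness $2$. For $k\ge1$, take the
composition $B\circ\dots\circ B$ of $k$ blocks and two
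additional copies of $A$, called \emph{caps}. At each end of the
chain, join the edges $g_1,g_2,g_3,g_4$ to the dangling edges of
a cap at $v_5,v_1,v_7,v_3$, respectively. The result is a cubic
graph $G_k$ with $118k+16$ vertices and $177k+24$ edges. Observe
that both connectors of every block are edge cuts of $G_k$.

\begin{lemma}\label{lem:2factor}
The graph $G_k$ has a $2$-factor in which two circuits are
pentagons and all other circuits are even.
\end{lemma}

\begin{proof}
We colour the edges with colours $1$, $2$, and $3$, leaving one
pentagon in each cap uncoloured.

We begin with $A$. Give colour $1$ to $v_0v_1$, $v_2v_3$,
$v_4v_5$, $v_6v_7$, colour $2$ to the other four edges of the
circuit $v_0v_1\dots v_7$, and colour $3$ to the chords and the
dangling edges. This is a proper colouring. If we interchange
the colours $1$ and $3$ on the path formed by $v_1v_0v_4v_5$ and
the two input edges, we get a proper colouring with input edges
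of colour $1$ and output edges of colour $3$. By permuting the
colours we conclude that for any two colours $x$ and $y$, equal
or not, $A$ can be coloured with both input edges of colour $x$
and both output edges of colour $y$. Consequently, the layer has
a colouring with connectors $(x,x;y,y;3)$ and $(x',x';y',y';3)$
for any $x,y,x',y'$.

Table~\ref{tab:col} now gives a proper colouring of the arm.

\begin{table}[h]
\centering
\begin{tabular}{clll}
\hline
factor & input & output & remaining edges\\
\hline
$W$ & $(1,1;2,2;3)$ & $(2,3,1,3)$ &
$sp,qq_2\mapsto1$; \ $sq,pp_2\mapsto2$; \ $pp_1,qq_1\mapsto3$\\
$V$ & $(2,3,1,3)$ & $(2,2;1,1;3)$ & none\\
$L$ & $(2,2;1,1;3)$ & $(3,3;1,1;3)$ & as described above\\
$J$ & $(3,3;1,1;3)$ & $(3,3;2,2;3)$ &
$zz_1\mapsto1$; \ $zz_2\mapsto2$; \ $zz_3\mapsto3$\\
$L$ & $(3,3;2,2;3)$ & $(1,1;2,2;3)$ & as described above\\
$W$ & $(1,1;2,2;3)$ & $(2,3,1,3)$ & as in the first row\\
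\hline
\end{tabular}
\medskip
\caption{A $3$-edge-colouring of the arm $R$.}
\label{tab:col}
\end{table}

Use this colouring on both arms of a block, and colour the
middle layer with $(1,1;2,2;3)$ on both connectors. We obtain a
proper colouring of $B$ in which both connectors are coloured
$(2,3,1,3)$, and hence a proper colouring of the whole chain.

In each cap, the edges arriving at $v_5,v_1,v_7,v_3$ now have
colours $2,3,1,3$. Give colour $1$ to $v_5v_6$, colour $2$ to
$v_6v_7$, and colour $3$ to $v_0v_7$, $v_2v_6$, and $v_4v_5$.
Only the pentagon $v_0v_1v_2v_3v_4$ remains uncoloured. Each of
its vertices is incident with an edge of colour $3$, and each of
$v_5,v_6,v_7$ is incident with all three colours.

The edges of colour $3$ therefore form a perfect matching of
$G_k$. The complementary $2$-factor consists of the two
uncoloured pentagons and of circuits coloured alternately $1$
and $2$.
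\end{proof}

It remains to check the connectivity and the girth. It is
convenient to contract the copies of $A$, which produces
vertices of degree $4$. Let us call a graph \emph{robust} if,
for every partition of its vertex set into two nonempty parts
joined by at most three edges, one of the parts is a single
vertex of degree $3$. A robust cubic graph without loops is
clearly cyclically $4$-edge-connected. The Petersen graph is
robust by \eqref{eq:forest}, because a set of at most five of
its vertices induces a forest or a pentagon.

\begin{lemma}\label{lem:splice}
Let $G$ be a graph, and let $X$ be the vertex set of a copy of
$A$ in $G$ whose four dangling edges end in the set
$Y=V(G)-X$. Assume that $|Y|\ge3$. If the graph $G/X$ obtained
by contracting $X$ to a vertex is robust, then so is $G$.
\end{lemma}

\begin{proof}
Let $Z$ be a nonempty subset of $X$ or of $Y$. Then
\begin{equation}\label{eq:side}
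\text{$|\delta(Z)|\ge4$, unless $Z$ is a single vertex of degree
$3$.}
\end{equation}
For $Z\subseteq X$ this follows from the robustness of $Pg$, and
for $Z\subseteq Y$ from that of $G/X$, as the contracted vertex
has degree $4$.

Partition $X$ into nonempty sets $Z_1$ and $Z_2$ joined by $t$
edges. One of them has at least two vertices, so \eqref{eq:side}
gives $4+2t=|\delta(Z_1)|+|\delta(Z_2)|\ge7$, that is, $t\ge2$.
The same holds for any such partition of $Y$. Hence a cut of $G$
with at most three edges cannot split both $X$ and $Y$. One of
its sides is thus contained in $X$ or in $Y$, and
\eqref{eq:side} applies.
\end{proof}

\begin{lemma}\label{lem:nontrivial}
The graph $G_k$ is cyclically $4$-edge-connected and has girth
$5$.
\end{lemma}

\begin{proof}
Let $F$ be the graph obtained from $G_k$ by deleting the
vertices of all copies of $A$, including the caps. Let $H$ be
obtained from $G_k$ by contracting each of these copies to a
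vertex, and let $c$ and $c'$ be the vertices of $H$ arising from
the caps.

\medskip\noindent
Claim 1. \emph{Every circuit of $F$ has length at least $6$ and
contains four vertices that have a neighbour in a copy of $A$.}

\medskip\noindent
\emph{Proof of Claim 1.} The residual edge of the first layer of
an arm continues through $J$ to a copy of $A$, and the residual
edge of the second layer comes through $J$ from a copy of $A$.
Neither of them belongs to $F$. Therefore $F$ has components of
four kinds:
\begin{itemize}
\item two copies of $W$ joined by the residual edge of a middle
    layer, each with a pendant vertex $w$;
\item the star of a copy of $J$;
\item a copy of $W$ next to a cap;
\item two copies of $W$ in consecutive blocks, joined by the
    edges $g_1,\dots,g_4$.
\end{itemize}
Those of the first three kinds are trees. A circuit in a
component of the last kind uses at least two of the edges $g_i$.
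So in each of the two copies of $W$ it contains at least two of
the vertices $p_1,p_2,q_1,q_2$. These vertices are pairwise
non-adjacent, and each has a neighbour in a copy of $A$. The
claim follows.

\medskip\noindent
Claim 2. \emph{For every $4$-valent vertex $x\ne c,c'$ of $H$
there are four edge-disjoint paths from $c$ to $c'$, two of
which pass through $x$.}

\medskip\noindent
\emph{Proof of Claim 2.} Write $B=Q^-\circ P\circ Q$, where
$$P=W^-\circ L\circ W\qquad\text{and}\qquad
Q=V\circ L\circ J\circ L\circ W$$
are $(4,4)$-poles. It suffices to show that, after the
contraction, each of $P$ and $Q$ contains four edge-disjoint
paths between its connectors, two of them passing through any
prescribed $4$-valent vertex. Note that any four input edges of
$W$ can be linked to the four output edges by disjoint paths. If
the omitted edge is not $r$, the path starting with $r$ runs
through $s$ and one of $p$ and $q$ to the unused leaf.

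In $P$ we use the two pairs of the layer, so two paths pass
through each $4$-valent vertex.

In $Q$, the paths starting with $g_1$, $g_3$, and $g_4$ enter
the first layer along $a_2$, $b_2$, and $r$. For the path
starting with $g_2$ we have two options. If it continues along
$b_1$, we let the paths enter $J$ along $a_1,b_1,b_2,r$ and
leave it along $b_1',a_2',b_2',a_1'$. Then two paths pass
through $A_b$ in the first layer and through each of $A_a$ and
$A_b$ in the second. If it continues along $a_1$, then two paths
pass through $A_a$ in the first layer. In this case we let the
paths enter $J$ along $a_1,a_2,b_1,r$ and leave it along
$b_1',r',a_2',a_1'$. In both cases the paths cross the second
layer and are completed in $W$. This proves the claim.

\medskip

Consider a cut $\delta(S)$ of $H$ with at most three edges and
with both sides nonempty. By Claim~2 it does not separate $c$
from $c'$, so we may assume that $c,c'\notin S$. No other
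$4$-valent vertex lies in $S$ either, since each of the two
paths through it would contain two edges of $\delta(S)$. Thus
$S\subseteq V(F)$. By Claim~1, the set $S$ induces a forest, and
\eqref{eq:forest} yields $|S|=1$. We have shown that $H$ is
robust. Applying Lemma~\ref{lem:splice} to the copies of $A$ one
at a time, we infer that $G_k$ is robust.

Finally, suppose that $G_k$ has a circuit $C$ of length at most
$4$. It is contained neither in $F$, by Claim~1, nor in a copy
of $A$, which is a subgraph of $Pg$. So $C$ enters and leaves
some copy of $A$. As $v_1,v_3,v_5,v_7$ are pairwise
non-adjacent, $C$ has three vertices in this copy, and its
fourth vertex has two neighbours there. The copy together with
this vertex is then joined to the rest of $G_k$ by at most three
edges, contrary to the robustness of $G_k$. Since $G_k$ contains
pentagons, its girth is~$5$.
\end{proof}

We can now prove the main theorem.

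\begin{theorem}\label{thm:main}
For every $k\ge1$, the graph $G_k$ is a nontrivial snark of
oddness $2$ with $m=177k+24$ edges, and
$$\scc(G_k)\ge\frac43\,m+k\ge
\Bigl(\frac43+\frac1{201}\Bigr)m.$$
\end{theorem}

\begin{proof}
Take any cycle cover of $G_k$ and the labelling it determines.
The input connector of each block is an edge cut of $G_k$, so
the induced labelling of the block is balanced. By
Theorem~\ref{thm:block}, it is not tight. Each of the $k$ blocks
therefore contains a vertex at which the labels do not have the
form $\{i\},\{j\},\{i,j\}$, and Lemma~\ref{lem:length} gives the
first inequality. The second holds because $m\le201k$.

A $3$-edge-colourable cubic graph has a cycle cover of length
$4/3\cdot m$, formed by the $2$-factors coloured $1,2$ and
$1,3$. Hence $G_k$ is not $3$-edge-colourable. By
Lemma~\ref{lem:nontrivial} it is a nontrivial snark, and by
Lemma~\ref{lem:2factor} its oddness is $2$.
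\end{proof}

\section{Perfect matchings and cycle double covers}
\label{sec:appl}

\noindent The known upper bounds on the excess are typically
obtained in one of three ways: by covering all or almost all
edges with four perfect matchings \cite{St}, by inflating a
vertex to a triangle so that four perfect matchings suffice
\cite{KMNS}, or by finding a cycle double cover with an almost
spanning member \cite{HM,LHLZ}. We show that oddness $2$
guarantees none of these. Recall that a \emph{cycle double
cover} is a list of cycles containing every edge exactly twice.

\begin{lemma}\label{lem:4pm}
Let $G$ be a cubic graph containing a copy of $B$ whose input
connector is an edge cut of $G$. Then any four perfect matchings
of $G$ leave some edge of this copy uncovered.
\end{lemma}

\begin{proof}
Suppose that perfect matchings $M_1,\dots,M_4$ cover all edges
of the copy, including its dangling edges. Then at each of its
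vertices one edge is doubly covered and two are simply covered.
Put $\lambda(e)=\{i:e\in M_i\}$ if $e$ is simply covered and
$\lambda(e)=\{i:e\notin M_i\}$ if $e$ is doubly covered. This is
a tight labelling of $B$.

Let $I$ be the input connector. Each side of a $4$-edge-cut in a
cubic graph has an even number of vertices, so $|M_i\cap I|$ is
even for every $i$. The number $d$ of doubly covered edges in
$I$ equals $\sum_i|M_i\cap I|-4$, and so is even too. The number
of edges of $I$ whose label contains $i$ has the same parity as
$|M_i\cap I|+d$. Thus $\lambda$ is balanced, contrary to
Theorem~\ref{thm:block}.
\end{proof}

\begin{theorem}\label{thm:appl}
The following statements hold for every $k\ge1$.
\begin{itemize}
\item[{\rm (i)}] Any four perfect matchings of $G_k$ leave at
    least $k/2$ edges uncovered.
\item[{\rm (ii)}] If fewer than $k$ vertices of $G_k$ are
    inflated to triangles, the edges of the resulting graph
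    cannot be covered with four perfect matchings.
\item[{\rm (iii)}] Every member of a cycle double cover of $G_k$
    avoids at least $k$ vertices.
\end{itemize}
\end{theorem}

\begin{proof}
Statement (i) follows from Lemma~\ref{lem:4pm} because an edge
belongs to at most two blocks. In (ii), some block contains no
inflated vertex, and Lemma~\ref{lem:4pm} applies to it. To prove
(iii) we use an observation from \cite{HM}. Let $G_k$ have $n$
vertices and $m$ edges, and let $C$ be a member of a cycle
double cover that passes through $l$ vertices. The other members
form a cycle cover of length $2m-l=4/3\cdot m+(n-l)$. By
Theorem~\ref{thm:main}, $n-l\ge k$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{}
The connectivity assumption in Conjecture~\ref{conj:HM} is what
makes it nontrivial. Take $k$ copies of the Petersen graph, each
with a fixed $2$-factor. Join them into a chain by $2$-sums,
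using in each inner copy one edge from either pentagon of the
$2$-factor and in each end copy any edge of the $2$-factor. All
pentagons except two merge into circuits of length $10$, so the
oddness is $2$. The two edges of a $2$-edge-cut always have
equal labels, so Lemmas~\ref{lem:length} and~\ref{lem:petersen}
show that the excess is at least $k$. This argument depends
entirely on the $2$-edge-cuts.

\subsection{}
H\"agglund and Markstr\"om \cite[Section~4]{HM} proved that if a
cyclically $4$-edge-connected cubic graph has a $2$-factor with
exactly two odd circuits, then its excess is at most $2d$. Here
$d$ is the least total length of three disjoint paths joining
the odd circuits after all circuits of the $2$-factor have been
contracted. For $G_k$ we have $d\le m\le 201k$, so its excess is
at least $d/201$. Their bound is therefore best possible up to a
constant factor.

\subsection{}
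We have made no attempt to optimise the constant in
Theorem~\ref{thm:main}. Our graphs have
$\scc(G_k)/m\ge 4/3+1/177-o(1)$, and we leave open how large
this ratio can be.

\begin{problem}
Determine the limit superior of $\scc(G)/|E(G)|$ over all
nontrivial snarks $G$ of oddness $2$.
\end{problem}

\subsection{}
Each copy of $A$ is separated from the rest of $G_k$ by four
edges, so our construction does not extend to higher cyclic
connectivity. Indeed, apart from the Petersen graph, we know of
no cyclically $5$-edge-connected cubic graph with positive
excess; compare \cite{EM,Hag}. The following weaker form of
Conjecture~\ref{conj:HM} thus remains open.

\begin{problem}
Is the excess of cyclically $5$-edge-connected snarks of oddness
$2$ bounded by a constant?
\end{problem}

\end{document}
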